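\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\wt}{wt}

\title[Order reduction along valuations]{Order reduction by permissible blow ups along valuations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The resolution problem for an idealistic filtration asks us to remove its singular locus by blowing up smooth centers inside that locus. Kawanoue and Matsuki solved its local version in positive characteristic in ambient dimension 3. We solve it, in every dimension and every characteristic, along two classes of valuations. The first consists of the Abhyankar valuations. The second consists of the real valuations with trivial residue extension whose semigroup has $o(\lambda^{r+2})$ elements below $\lambda$, where $r$ is the rational rank. This growth condition holds whenever the transcendence defect is at most one, and it also holds for valuations of arbitrarily large transcendence defect. We assume no bound on the order, no resolution in lower dimension, and no absence of defect extensions. The problem for an arbitrary valuation is not solved here.
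\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Acknowledgement}
Several ideas in this paper come from others. Enlarging a filtration so that its invariant $\tau$ goes up is the mechanism of Bravo--Villamayor \cite{BrV} and Kawanoue--Matsuki \cite{KM1}. Polyhedra and their preparation are due to Hironaka \cite{H2}, and Lemma \ref{pair} is a form of Zariski's Perron transformations \cite{Z}. Lemma \ref{mono} is the tight monomial case of \cite{BV}, \cite{KM2}. The interpolation argument in Section 5 extends the analysis of truncated Taylor expansions in \cite[Proposition 6]{KM2}, which goes back to Moh \cite{M} and Hauser \cite{Ha}. Infinite sequences of point blow ups along a valuation were studied by Shannon \cite{Sh}.

\section{Introduction}

\subsection{The problem of order reduction and its local version}
Let $W$ be a smooth variety with a simple normal crossing divisor $E$. Let $\G$ be a finite set of pairs $(f,b)$, where $f$ is a function and $b$ is a positive integer. We think of $\G$ as a set of generators of an idealistic filtration. Its singular locus is the set of points where $\ord f\ge b$ for all the pairs. A center is \emph{permissible} if it is smooth, lies in the singular locus, and has normal crossings with $E$. The problem is to make the singular locus empty by permissible blow ups.

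Kawanoue and Matsuki \cite[1.3]{KM2} state the local version as a game, in which an opponent picks a closed point after each blow up. We study the case where the opponent follows a given valuation.

\subsection{What is known}
In characteristic zero the problem was solved by Hironaka \cite{H1}. In positive characteristic it is solved for $\dim W\le3$; see \cite{CJS}, \cite{KM1}, \cite{KM2}. Cossart and Piltant \cite[Theorem 1.5]{CP} lower the multiplicity along any valuation, by permissible blow ups, for suitably prepared threefold hypersurfaces of degree $p$. In arbitrary dimension the problem reduces to the monomial case \cite{BrV}, \cite{KM1}. There one meets the Moh--Hauser jumping phenomenon, and the residual order can even tend to infinity \cite{HP}.

Much more is known if the centers need not be permissible. Abhyankar valuations can be uniformized \cite{KK}, \cite{Te}, \cite{C}. Cutkosky and Mourtada \cite{CM} lower the multiplicity of a hypersurface, assuming embedded resolution in lower dimension and the existence of a defectless projection. Perry and Schreieder \cite{PS} sketch a proof that projective resolutions exist when $p$ is large compared with the dimension. They also report an anonymous Lean proof of resolution in all positive characteristics. Other general solutions have been announced in \cite{Hu}, \cite{Ti}. We have not checked these recent works, and we do not use them. The existence of a resolution does not by itself provide one with permissible centers.

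\subsection{Main results}
Let $R$ be the local ring of $W$ at a closed point $P$, with maximal ideal $\m$. A \emph{valuation at $P$} consists of a prime ideal $\q\ne\m$ and a valuation $v$ of $\mathrm{Frac}(R/\q)$ which dominates $R/\q$ and has residue field $k$. We put $v=\infty$ on $\q$.

The rational rank $r$ of $v$ is at most $\dim R/\q$. The difference is the \emph{transcendence defect}, and $v$ is \emph{Abhyankar} if it is zero. We call $v$ \emph{real} if its value group is a subgroup of $\RR$. In that case we set
$$N_v(\lambda)=\#\bigl(v(R)\cap[0,\lambda]\bigr).$$

\begin{thm}\label{main}
Let $v$ be a valuation at $P$, and assume that $\G$ is not singular at $\q$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $v$ is Abhyankar;
\item[(b)] $v$ is real and $\liminf_{\lambda\to\infty}N_v(\lambda)/\lambda^{r+2}=0$.
\end{itemize}
Then there is a finite sequence of permissible local blow ups along $v$, after which the center of $v$ is not in the singular locus.
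\end{thm}

Case (b) follows from a description of the real valuations along which the problem could fail.

\begin{thm}\label{structure}
Let $v$ be real and let $\G$ be nonsingular at $\q$. Suppose that the conclusion of Theorem \ref{main} fails. Then, after finitely many blow ups with smooth centers along $v$, there are a part $u_1,\dots,u_e$ of a regular system of parameters and a constant $\gamma$ such that
\begin{itemize}
\item[(1)] $v(g)\le\gamma\cdot\ord(g)$ for every nonzero $g\in k[u_1,\dots,u_e]$;
\item[(2)] the rational rank of $v$ on $k(u_1,\dots,u_e)$ is at most $e-2$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let $v$ satisfy {\rm(a)} or {\rm(b)}.
\begin{itemize}
\item[(1)] If $\q=0$, every nonzero ideal of $R$ becomes generated by a monomial in the boundary after finitely many blow ups with smooth centers along $v$.
\item[(2)] If $\q$ defines a hypersurface $X$, then $X$ becomes smooth at the center of $v$ after finitely many blow ups with smooth equimultiple centers contained in the successive singular loci.
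\end{itemize}
\end{cor}

\begin{rem}
(1) For real $v$ we have $N_v(\lambda)=O(\lambda^{\dim R/\q})$. So (b) holds whenever the transcendence defect is at most one. For a threefold hypersurface it covers all real valuations at $P$ of rational rank at least 2, whatever the multiplicity.

(2) Condition (b) allows any transcendence defect. Send the coordinates of $\mathbb A^n$ to $x_1=s$ and $x_i=\sum_{j\ge1}c_{ij}s^{p^j+p^{-j}}$, and let $v$ be the order in $s$. For suitable $c_{ij}$ these series are algebraically independent. The values up to $p^{j+1}$ lie in $p^{-j}\ZZ$, so $r=1$ and $N_v(\lambda)=O(\lambda^2)$.

(3) In (a), the condition on the residue field can be dropped. The residue field of an Abhyankar valuation is finitely generated. Compose the valuation with an Abhyankar valuation of that field which has residue field $k$ and a center on $W$. Then apply Theorem \ref{main} and localize.
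\end{rem}

\subsection{Strategy}
The proof has five steps.

\smallskip
\noindent(1) \textbf{Cost.} The cost of a blow up is the value of the ideal of its center. The total cost of a permissible sequence is bounded (Section 2).

\noindent(2) \textbf{Invariant $\tau$.} In a counterexample with maximal $\tau$, every polynomial in the remaining $e=\dim W-\tau$ coordinates can be made a monomial. Under our hypotheses, this leaves at most one coordinate which is not exceptional (Section 3).

\noindent(3) \textbf{Polyhedra.} We translate the problem into a game on polyhedra, and settle two cases with an estimate of the cost (Section 4).

\noindent(4) \textbf{Jumping and eventual decrease.} We bound the jump of the order $\beta$ in the last coordinate, and show that $\beta$ eventually decreases (Section 5).

\noindent(5) \textbf{Permissibility.} Step (4) needs blow ups of intersections of exceptional divisors, and these need not be permissible. We blow up points until either we can finish at small cost, or a whole exceptional factor becomes available for removal. We do not remove this factor. Keeping it makes the required centers permissible (Section 6).

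\subsection{Assumption on the base field}
The field $k$ is algebraically closed. Its characteristic is arbitrary.

\section{Description of the setting}

\noindent\fbox{\textbf{Setting}}

\smallskip
Let $n=\dim R$, and let $\G$ be a finite set of pairs in $R$ which is not singular at $\q$. A permissible center is an ideal $\p=(x_1,\dots,x_c)$ with $f\in\p^b$ for all $(f,b)\in\G$, where $x_1,\dots,x_n$ is a regular system of parameters containing equations of the components of $E$. We have $\p\not\subset\q$.

Let $t$ be one of $x_1,\dots,x_c$ of least value. The blow up along $v$ is the local ring $(R',\m')$ of $R[\p/t]$ at the center of $v$. It has residue field $k$, and it is contained in $R_\q$. The transform $\G'$ consists of the pairs $(f/t^b,b)$. The new boundary is the union of the preimage of $E$ and $\{t=0\}$. We allow $c=1$.

The \emph{cost} of the blow up is $v(t)$. The cost of a sequence is the sum of the costs of its members.

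Suppose that $\G$ is singular at $\m$. We denote by $T=T(\G)$ the smallest subspace of $\m/\m^2$ such that the degree $b$ initial form $\In_b(f)$ lies in $\mathrm{Sym}^bT$ for every pair. We put $\tau=\dim T$.

The next lemma is standard. Its proof applies equally to formal power series.

\begin{lem}\label{dir}
Let $\p$ be permissible.
\begin{itemize}
\item[(1)] $T$ is contained in the image of $\p$.
\item[(2)] Let $(z,x,w)$ be a regular system of parameters of $\widehat R$ such that $z$ lifts a basis of $T$ and $\p\widehat R=(z,x)$. Suppose that $\G'$ is singular at $\m'$. Then $\p\widehat{R'}$ is generated by a member $t$ of $x$, and $(z/t,\,t,\,x_j/t-c_j,\,w)$ is a regular system of parameters for suitable $c_j\in k$. Moreover $\tau(\G')\ge\tau$. If equality holds, $T(\G')$ has a basis $z_i/t+\ell_i(t,w)$, where the $\ell_i$ are linear forms.
\end{itemize}
\end{lem}

\begin{proof}
Since $f\in\p^b$, we get (1). The point $\m'$ is a rational point $\xi$ of the projective space with coordinates $(z,x)$. The transform of $f$ restricts on this space to $\In_b(f)$. These forms have multiplicity at least $b$ at $\xi$, so they are polynomials in the linear forms vanishing at $\xi$. Hence $z(\xi)=0$. Modulo $(t,w)$, the transform of $f$ is $\In_b(f)(z/t)$. So the image of $T(\G')$ modulo $(t,w)$ contains all the $z_i/t$. This gives (2).
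\end{proof}

\begin{lem}\label{cost}
If $v$ is real, the costs of the permissible sequences are bounded.
\end{lem}

\begin{proof}
There are a pair $(f,b)$ and a differential operator $D$ of order $j<b$ with $Df\notin\q$. Giraud's lemma \cite{G}, \cite{EV} says that $\Diff^j(f)R'\subset t^{b-j}\Diff^j(f/t^b)$. Applying it at every step, we see that the cost is at most $v(Df)$.
\end{proof}

\begin{lem}\label{growth}
Conditions {\rm(a)} and {\rm(b)} pass from $R$ to $R'$.
\end{lem}

\begin{proof}
This is clear for (a). Write the regular parameters of $R'$ as fractions $a_i/c$, with $a_i\in R$ and $c\in R\setminus\q$. An element of $R'$ of value at most $\lambda$ has the same value as a polynomial of degree at most $m=\lfloor\lambda/v(\m')\rfloor$ in these parameters. Multiplication by $c^m$ takes this polynomial into $R$. So the counting function of $R'$ is at most $N_v(C\lambda)$ for a constant $C$.
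\end{proof}

\section{Induction on the invariant $\tau$}

\subsection{An extremal counterexample}\label{extremal}
A \emph{state} consists of a ring obtained from $R$ by blow ups along $v$ with smooth centers, a finite set of pairs which is not singular at $\q$, and a boundary. It is \emph{losing} if it stays singular at the center of $v$ under every permissible sequence.

Suppose that losing states exist, and choose one with maximal $\tau$. All its transforms are losing and have the same $\tau$. The same value of $\tau$ is kept if we add pairs and the state remains losing.

We treat the components $\{x=0\}$ of its boundary one after another. If $\G\cup\{(x,1)\}$ is losing, we add $(x,1)$ to $\G$ and call the component \emph{aged}. Otherwise some permissible sequence takes the center of $v$ off the strict transform of the component, and we perform it. Divisors created during or after this process are called \emph{young}.

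The equations of the young components are linearly independent modulo $T$. This follows by induction from Lemma \ref{dir}, since we can include them among $(x,w)$. We call the resulting state and its transforms \emph{extremal}. We put $e=n-\tau$. Lemma \ref{dir} for $\p=\m$ shows that $e\ge1$.

\subsection{Monomialization in the remaining coordinates}

\begin{prop}\label{exhaust}
In an extremal state, let $u=(u_1,\dots,u_e)$ lift a basis of a complement of $T$. Let $0\ne g\in k[u]$. After a permissible sequence, $g$ is a unit times a monomial in the young components. In particular $v(g)<\infty$. If $v$ is real, then $v(g)\le\gamma\ord(g)$, where $\gamma$ is the bound of Lemma \ref{cost}.
\end{prop}

\begin{proof}
Consider the following property of a nonzero element $g$: it is a unit times an element of a subring $A=k[[u]]\subset\widehat R$, where $u$ is complementary to $T$.

Let $d=\ord g>0$. We check that the property passes to $g/t^d$ under a blow up which is permissible for $\G\cup\{(g,d)\}$. Choose $z\subset\p$ lifting a basis of $T$. Then $\widehat R=A[[z]]$. After a change of coordinates in $A$ we have $\p\widehat R=(z,u_1,\dots,u_s)$. By Lemma \ref{dir} we may take $t=u_1$. The parameters of
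$$A'=k[[u_1,\ u_2/u_1-c_2,\dots,u_s/u_1-c_s,\ u_{s+1},\dots,u_e]]$$
are complementary to $T(\G')$, again by Lemma \ref{dir}. Since $A\cap\p^d\widehat R=(u_1,\dots,u_s)^d$, the element $g/t^d$ is a unit times an element of $A'$.

The property implies that $\In_d(g)\notin\mathrm{Sym}^dT$. So $\G\cup\{(g,d)\}$ has larger $\tau$, and it is not losing. As $\G$ is losing, some sequence permissible for both lowers the order of the transform of $g$. We repeat this until the order is zero.

At the end, $g$ is a unit times $\prod t_i^{d_i}$. Here $t_i$ is the exceptional equation of the $i$-th blow up, and $d_i\le\ord(g)$. Each $t_i$ is a unit times a monomial in the young components. All the assertions follow.
\end{proof}

\section{Polyhedra and the tight monomial case}

\subsection{Positions}
From now on we use only blow ups of a special form. It is convenient to describe them without reference to $R$.

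\begin{defn}
A \emph{position} $S$ consists of the following data.
\begin{itemize}
\item Algebraically independent elements $u=(u_1,\dots,u_e)$, $e\ge1$, of the field of $v$, all of positive value. Some of them are declared \emph{exceptional}.
\item Formal variables $z$ and a finite set $\G$ of pairs in $k[[u,z]]$, such that $\G$ is singular at the origin and $T(\G)$ is complementary to the span of $u$.
\end{itemize}
The \emph{rank} of $S$ is the dimension of the $\QQ$-span of the values of the exceptional coordinates. The variables $z$ may be changed freely. They are \emph{adapted} if they lift a basis of $T(\G)$.
\end{defn}

There are two kinds of moves. The first subtracts from a non-exceptional $u_i$ a polynomial in the other $u_j$ without constant term. It costs nothing.

The second blows up a permissible ideal $(z,u_J)$, where $z$ is adapted and $\emptyset\ne J\subset\{1,\dots,e\}$. We choose $i\in J$ with $v(u_i)$ minimal, and set
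$$z'=z/u_i,\qquad u'_j=u_j/u_i-c_j\quad(j\in J\setminus\{i\}),\qquad f'=f/u_i^b,$$
where $c_j\in k$ is the residue of $u_j/u_i$. The other coordinates are unchanged. The coordinate $u_i$ becomes exceptional. Another exceptional coordinate stays exceptional unless its $c_j$ is nonzero. The cost is $v(u_i)$. The blow up is \emph{toric} if all the $c_j$ vanish.

A sequence of moves \emph{wins} if its result is no longer a position. By Lemma \ref{dir}, this means that $\G'$ is not singular at the origin or that $\tau$ has increased.

An extremal state gives a position. We take $u$ complementary to $T$ and containing the equations of the young components, which we declare exceptional. Proposition \ref{exhaust} shows that $k[u]\cap\q=0$.

\begin{lem}\label{alg}
Each blow up of such a position is a permissible blow up of the extremal state. No sequence of moves wins, and there is no adapted $z$ with $f\in(z)^b$ for all the pairs.
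\end{lem}

\begin{proof}
Let $(z,u_J)$ be permissible, where we allow $J=\emptyset$. Put $F=\In_b(f)\in k[z]$. Modulo $u_J$ we have $f\in F+\m(z)^b$. By the minimality of $T$, the Hasse derivatives of order less than $b$ of the forms $F$ have no common zero except the origin. By Nakayama's lemma, $(z,u_J)$ is therefore the radical of the ideal generated by $u_J$ and all the $\Diff^{b-1}(f)$.

As $R$ is excellent, $(z,u_J)$ is extended from a regular prime $\p$ of $R$. The equations of the aged components lie in $\p$ and have linear parts in $T$. They can replace some of the $z_i$, so $\p$ has normal crossings with the boundary.

The transform of the state is singular and has the same $\tau$. By Lemma \ref{dir}, $J$ is nonempty, and the new state gives the new position.
\end{proof}

For real $v$, we call a position \emph{stuck} if no sequence of moves wins and the costs of all sequences are bounded. We denote their supremum by $\gamma(S)$. Every position reached from a stuck position is stuck. Most of the rest of the paper is devoted to the following statement.

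\begin{prop}\label{core}
If $v$ is real, no stuck position has rank at least $e-1$.
\end{prop}

\subsection{The polyhedron}
Write $f=\sum c_{A,B}u^Az^B$, and let $F_f(z)$ be the part of degree $b$ of $f(0,z)$. No translation by a nonzero vector fixes all the $F_f$. Blow ups do not change these forms. We define
$$\Delta=\mathrm{conv}\Bigl\{\frac{A}{b-|B|}\ \Bigm|\ (f,b)\in\G,\ |B|<b,\ c_{A,B}\ne0\Bigr\}+\RR^e_{\ge0}.$$
It has finitely many vertices, and their denominators are bounded in terms of the levels $b$.

The initial form of $f$ at a vertex $a$ is $F_f$ plus the terms which give the point $a$. The vertex is \emph{solvable} if $a\in\ZZ^e$ and there is a vector $\mu$ over $k$ such that these initial forms are $F_f(z-\mu u^a)$ for all $f$. We use the following facts; see \cite{H2}.

\begin{itemize}
\item[(P1)] The variables $z$ are adapted if and only if $|a|>1$ on $\Delta$. The ideal $(z,u_J)$ is permissible if and only if $\sum_{j\in J}a_j\ge1$ on $\Delta$.
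\item[(P2)] If $a$ is solvable, replacing $z$ by $z-\mu u^a$ \emph{dissolves} it. The new polyhedron is contained in $\Delta\setminus\{a\}$, and the other vertices keep their initial forms. If we always dissolve a vertex with least $|a|$, the process converges. The limit has no solvable vertex, and is called \emph{prepared}.
\item[(P3)] A toric blow up replaces $a_i$ by $\sum_{j\in J}a_j-1$. Each new vertex is the image of an old vertex and has the same initial forms. So a prepared polyhedron stays prepared.
\item[(P4)] If a blow up produces a non-solvable vertex with $|a|\le1$, it wins. Indeed, in a position the initial forms are $F_f(z+\ell(u))$ with $\ell$ linear, so every vertex with $|a|\le1$ is a solvable unit vector.
\end{itemize}
In a stuck position $\Delta\ne\emptyset$, since otherwise we could blow up $(z,u_1)$ forever.

\subsection{Two cases that can be finished}
We need Spivakovsky's solution of Hironaka's polyhedra game \cite{Sp}. Let $\Delta\subset\RR^e_{\ge0}$ be the convex hull of a finite nonempty set of rational points, plus $\RR^e_{\ge0}$. The first player chooses $J$ with $\sum_{j\in J}a_j\ge1$ on $\Delta$. The second chooses $i\in J$, and $\Delta$ is transformed as in (P3). The theorem says that the first player can force a point with $|a|\le1$ to appear after finitely many steps.

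\begin{lem}\label{toric}
Suppose that $\Delta$ is prepared and nonempty. There is a finite sequence of blow ups, all toric except possibly the last, which either wins or ends with a non-toric blow up. If the values $v(u_i)$ are linearly independent over $\QQ$, it wins at cost at most $\min_{a\in\Delta}v(u^a)$.
\end{lem}

\begin{proof}
Follow the strategy of the first player, and apply (P3) and (P4). If the values are independent, every blow up is toric. Each step lowers $v(u^a)$ by its cost, and this value stays nonnegative.
\end{proof}

\begin{lem}[Tight monomial case]\label{mono}
If $\Delta$ has a single vertex $a$, and $a$ is not solvable, then we can win at cost less than $v(u^a)$.
\end{lem}

\begin{proof}
Blowing up $(z,u_j)$ subtracts 1 from $a_j$. If $a$ is integral, we reach $|a|=1$ in this way. Otherwise we may assume that $a\neq0$ and that all $a_j<1$.

As long as $|a|>1$, choose a minimal set $J$ with $\sum_Ja_j\ge1$. The new polyhedron has a single vertex $a'$. We have $a'_i=\sum_Ja_j-1<a_i$. For $j\ne i$ we have $a'_j=a_j$, except that $a'_j=0$ if $c_j\ne0$. If $a'=0$, then $|a|=1$, which is excluded. So $a'$ is not integral, and $|a'|<|a|$. After finitely many steps we win by (P4).

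The final vertex is nonzero, and its value is $v(u^a)$ minus the cost.
\end{proof}

\subsection{Freezing coordinates}
Split the coordinates of $S$ as $u=(x,w)$, with $w$ nonempty. \emph{Freezing} $x$ gives the position $S^\sharp$ with coordinates $w$, formal variables $(z,x)$, and pairs $\G^\sharp=\G\cup\{(x_i,1)\}_i$.

Its polyhedron $\Delta^\sharp$ is generated by the points $a/(1-|\xi|)$, for $(\xi,a)\in\Delta$ with $|\xi|<1$. Because of the pairs $(x_i,1)$, dissolving a vertex of $\Delta^\sharp$ does not change $x$.

\begin{lem}\label{freeze}
Put $c=\min_iv(x_i)$. If $S^\sharp$ can be won at cost less than $c$, then $S$ can be won. If $S^\sharp$ has a sequence of cost at least $c$, then $S$ can be won or has a sequence of cost $c$.
\end{lem}

\begin{proof}
A center for $S^\sharp$ has the form $(z,x,w_J)$, with $z$ adapted for $S$. So it is a center for $S$. The two blow ups agree as long as the total cost stays below $c$. If the transform of $S$ is a position, so is the transform of $S^\sharp$. This proves the first assertion.

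At the step where the cost for $S^\sharp$ reaches or passes $c$, one of the $x_i$ has minimal value in the center. The total cost for $S$ is then exactly $c$.
\end{proof}

\subsection{Pair blow ups}
A \emph{pair blow up} has center $(z,u_i,u_j)$, with $u_i$ and $u_j$ exceptional. Let $\theta$ be a rational vector indexed by the exceptional coordinates. We transform it as the exponent of a monomial. Thus $\theta_i$ becomes $\theta_i+\theta_j$, and $\theta_j$ is deleted if the blow up is not toric. This preserves $v(u^\theta)$. It also preserves the condition
$$(\star_\theta)\qquad a_j\ge1+\theta_j\ \text{ on }\Delta,\ \text{ for all exceptional }u_j.$$

\begin{lem}\label{pair}
Suppose that $v(u^\theta)\ge0$, and that $(\star_0)$ or $(\star_\theta)$ holds. Then finitely many permissible pair blow ups make $\theta\ge0$.
\end{lem}

\begin{proof}
If $\theta$ has entries of both signs, take for $\theta_i$ and $\theta_j$ the largest and the smallest entry. The center is permissible, since $a_i\ge1$ on $\Delta$.

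A non-toric blow up lowers the number of entries. A toric one replaces an extreme entry by a number strictly between the extremes. So it lowers $\max\theta-\min\theta$, or the number of extreme entries. The denominators are bounded, and hence the process stops. At that point $\theta\ge0$, because $v(u^\theta)\ge0$.
\end{proof}

\section{The jumping phenomenon and eventual decrease}
Until the end of \ref{termination}, the valuation $v$ is real.

\subsection{The invariant $\beta$}

\begin{defn}
A position is \emph{normal} if the following conditions hold.
\begin{itemize}
\item Its coordinates are $(t_1,\dots,t_s,y)$ with $s\ge1$. The $t_i$ are exceptional and have independent values, and $y$ is not exceptional.
\item $\Delta$ is prepared, and has a vertex $(\alpha,\beta)$ such that $\Delta\subset(\alpha,0)+\RR^{s+1}_{\ge0}$.
\end{itemize}
It is \emph{terminal} if $\beta=0$, or if $\alpha\in\ZZ^s$ and $\beta\le1$.
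\end{defn}

A terminal position can be won. If $\beta=0$, this is Lemma \ref{mono}. Otherwise we blow up each $(z,t_i)$ exactly $\alpha_i$ times and use (P4). The cost is then $v(t^\alpha)$.

\medskip
\noindent\fbox{\textbf{Situation}}

\smallskip
Consider a normal position with $v(y)=v(t^A)$ for some $A\in\QQ^s$. Let $h$ be the order of $A$ in $(\QQ/\ZZ)^s$. Let $\Phi$ be the face of $\Delta$ on which $(a,i)\mapsto v(t^ay^i)$ is minimal. It is a vertex, or an edge parallel to $(A,-1)$. Let $j$ be the largest $y$-exponent on $\Phi$, so that $j\le\beta$.

The vector $a+iA$ has a constant value $a_\Phi$ on $\Phi$. We assume
$$(\mathrm C)\qquad a+iA\ge a_\Phi\ \text{ for every vertex }(a,i)\text{ of }\Delta.$$
This condition is automatic if $s=1$.

\begin{prop}[Bound for the jump]\label{jump}
In this situation, perform a sequence of toric blow ups followed by one non-toric blow up, using the transforms of $z$. Suppose that the result is a position. After preparation it is normal, say with vertex $(\alpha',\beta')$. If it is not terminal, then $\Phi$ is an edge and $\beta'\le j$. If moreover $h\ge2$, then $\beta'<j$.
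\end{prop}

\begin{proof}
\textbf{Step 1.} The new coordinates.

Before the last blow up, the coordinates form a basis of the lattice of Laurent monomials in $(t,y)$. The monomials of value zero are the powers of $\omega=y^h/t^{hA}$. So exactly one coordinate is translated in the last step, and it becomes $\omega^{\pm1}$ minus a constant.

The other coordinates $t'_1,\dots,t'_s$ form a basis of the lattice together with $\omega$. They are all exceptional, because each $t_i$ is a unit times a monomial in the exceptional coordinates. Let $\omega_0\in k^*$ be the residue of $\omega$. We may measure orders in the translated coordinate using $\eta=\omega-\omega_0$.

Let $\pi$ be the product of the exceptional equations of the blow ups, so that $z'=z/\pi$. For $a\in\RR^{s+1}$ write
$$u^a/\pi=t'^{L(a)}\omega^{\ell(a)}.$$
The affine map $(L,\ell)$ is a bijection on integral points. By (C), $L$ has a constant value $\alpha'$ on $\Phi$, and $L\ge\alpha'$ on $\Delta$. Equality holds only on $\Phi$. The image $\ell(\Phi)$ is an interval of length $D\le j/h$.

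\smallskip
\textbf{Step 2.} The new vertex.

For each pair put
$$\varphi_f(Z)=F_f(Z)+\sum c_{A',B}\,\omega^{(b-|B|)\ell(a)}Z^B,$$
where the sum is over the terms with $a=A'/(b-|B|)\in\Phi$. If we substitute $z'=t'^{\alpha'}Z$ in the transform of $f$ and divide by $t'^{b\alpha'}$, we obtain $\varphi_f$ plus terms containing a positive power of some $t'_i$.

For a vector $c$ over $k[[\eta]]$, put
$$\rho(c)=\min_{f,\ |B|<b}\frac{\ord_\eta\bigl(\text{coefficient of }Z^B\text{ in }\varphi_f(Z+c)\bigr)}{b-|B|}.$$
Preparation subtracts from $z'$ a vector $t'^{\alpha'}c(\eta)$, together with terms of larger exponent in $t'$. Here $c=0$ if $\alpha'\notin\ZZ^s$. So, provided that $\rho(c)$ is finite, the prepared position is normal with vertex $(\alpha',\rho(c))$.

A nonzero Laurent polynomial whose exponents lie in an interval of length $l$ vanishes at $\omega_0$ to order at most $l$. If $\alpha'\notin\ZZ^s$, this gives $\beta'=\rho(0)\le D\le j/h$, and the proposition follows. From now on we assume $\alpha'\in\ZZ^s$.

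\smallskip
\textbf{Step 3.} Interpolation.

\begin{claim}
Let $I\supset\ell(\Phi)$ be a closed interval of length $l$ which contains $N>l$ consecutive integers. Then $\rho(c)\le l$ for every $c$.
\end{claim}

There is a vector $\zeta$ of Laurent polynomials in $\omega$, with exponents among these $N$ integers, such that $\zeta\equiv c \bmod\eta^N$. Suppose that $\rho(c)>l$. Then $\rho(\zeta)\ge\min\{\rho(c),N\}>l$.

For $|B|<b$, the coefficient of $Z^B$ in $\varphi_f(Z+\zeta)$ has exponents in $(b-|B|)I$. It vanishes at $\omega_0$ to order greater than $(b-|B|)l$, so it is zero. Therefore
$$\varphi_f(Z)=F_f(Z-\zeta)\quad\text{for all }f.$$
We have $\zeta\ne0$ because $\Phi\ne\emptyset$. Let $\mu\omega^m$ be the top term of $\zeta$. Give $\omega$ weight 1 and $Z$ weight $m$. The part of $\varphi_f$ of top weight $bm$ is $F_f(Z-\mu\omega^m)$, and this differs from $F_f$ for some $f$. Hence $m=\max\ell(\Phi)$. The corresponding vertex of $\Phi$ maps to $(\alpha',m)$, so it is integral and solvable. This contradicts the preparedness of $\Delta$, and proves the claim.

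\smallskip
\textbf{Step 4.} Conclusion.

Write $\ell(\Phi)=[m_0,m_0+D]$. Let $I$ be the smallest interval containing it and the integers $\lceil m_0\rceil,\dots,\lceil m_0\rceil+\lfloor D\rfloor$. Its length is less than $\lfloor D\rfloor+1$. The claim gives
$$\beta'<\lfloor D\rfloor+1.$$
If the new position is not terminal, then $\beta'>1$. So $D\ge1$, the face $\Phi$ is an edge, and $\beta'<2D$. For $h\ge2$ we have $2D\le j$, as required.

Suppose that $h=1$. On $\Phi$ we have $t^ay^i=t^{a_\Phi}\omega^i$. Both $(t,\omega)$ and $(t',\omega)$ are bases of the lattice, so $a_\Phi$ is integral along with $\alpha'$. Hence $\ell(\Phi)$ lies in a translate of $[0,j]$ by an integer. The claim gives $\beta'\le j$.
\end{proof}

\subsection{Eventual decrease}
Pair blow ups of a normal position are toric. They preserve normality, terminality, the numbers $\beta,j,h$, and the dimension of $\Phi$. By a \emph{round} we mean a sequence as in Proposition \ref{jump}, possibly preceded and followed by pair blow ups.

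\begin{prop}\label{decrease}
Let $\mathcal N$ be a nonempty family of normal positions with the following properties.
\begin{itemize}
\item[(1)] The value $v(y)$ is bounded on $\mathcal N$, and always lies in the $\QQ$-span of the $v(t_i)$.
\item[(2)] From each member, some round leads to a member.
\item[(3)] $\mathcal N$ is closed under replacing $y$ by $y-ct^A$, with $c\in k$ and $0\ne A\in\ZZ^s_{\ge0}$, followed by preparation.
\end{itemize}
Then some member is terminal.
\end{prop}

\begin{proof}
Suppose not, and take a member with minimal $\beta$. By (2) and Proposition \ref{jump}, we have $h=1$ and $j=\beta$, and $\Phi$ is an edge. One end of $\Phi$ is then $(\alpha,\beta)$. The other is $(\alpha+(\beta-i)A,\,i)$ with $i<\beta$. Since $\Delta\subset(\alpha,0)+\RR^{s+1}_{\ge0}$, we get $A\in\ZZ^s_{\ge0}$.

Replace $y$ by $y-ct^A$, where $c$ is the residue of $y/t^A$. This raises $v(y)$. It does not change the vertex $(\alpha,\beta)$ or its initial forms. So we obtain another member with minimal $\beta$, and we can repeat the argument.

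In this way $v(y)$ runs through an infinite increasing sequence in the monoid generated by $v(t_1),\dots,v(t_s)$. Such a sequence is unbounded, contrary to (1).
\end{proof}

\section{Permissibility and termination}

\subsection{Analysis of the sequence of point blow ups}

\begin{prop}\label{spare}
Let $S$ be stuck, of rank at least $e-1$. Finitely many point blow ups lead to a position in which $(z,t)$ is permissible for some exceptional coordinate $t$.
\end{prop}

\begin{proof}
Blow up the origin forever, and let $S_i$ be the $i$-th position. Let $\kappa_i$ be the total cost of the blow ups from $S_i$ onwards. Then $\kappa_i>0$ and $\kappa_i\to0$. At every stage, at most one coordinate is not exceptional.

We say that a coordinate of $S_i$ \emph{persists} if its strict transforms pass through all the later origins. Its value is then at least $\kappa_i$. The value of a coordinate which does not persist is a finite sum of later costs, so it is less than $\kappa_i$.

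Choose a stage and coordinates for which the number of persistent coordinates is maximal, allowing moves of the first kind. From that stage on write $u=(x,w)$, where $x$ consists of the transforms of the persistent coordinates. No member of $w$ persists, at any later stage and after any move of the first kind. There are at least two members of $w$, since otherwise the costs would be constant.

Let $S_i^\sharp$ be obtained by freezing $x$. By Lemma \ref{freeze},
$$(\diamondsuit)\qquad S_i^\sharp\text{ cannot be won at cost less than }\kappa_i.$$
At stage $i$, we give an exceptional member of $w$ the weight equal to its value. We give a non-exceptional member the weight $\min_jv(u_j)$. All these weights are at most $\kappa_i$.

\smallskip
\textbf{Step 1.} The case where the polyhedron is far from the origin.

Suppose that, for some $i$ and some choice of $z$, we have $\wt(a)>\kappa_i$ on $\Delta^\sharp$. After dissolving vertices and adding linear forms in $x$ to $z$, we may assume that $z$ is adapted for $S_i$. Consider
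$$\Lambda(\xi,a)=\wt(a)+(|\xi|-1)\kappa_i .$$
This function is positive on $\Delta$. For $|\xi|<1$ this is our assumption, and for $|\xi|\ge1$ it follows from $|\xi|+|a|>1$. Let $\epsilon>0$ be its minimum.

Consider the next blow up, with exceptional coordinate $t$. Each $w_j$ becomes a multiple of a monomial of at least the same weight. The monomial $x^\xi/t$ becomes $x'^\xi t^{|\xi|-1}$. Also $\kappa_{i+1}=\kappa_i-v(t)$. Hence $\Lambda\ge\epsilon$ on the new polyhedron. Making $z$ adapted again only dissolves vertices, so the inequality holds at all later stages.

It follows that $|\xi|+|a|-1\ge\epsilon/\kappa_i$ on $\Delta$ for all large $i$. Eventually the right hand side is at least 1. After one more blow up, $(z,t)$ is permissible.

So it remains to derive a contradiction from the following assumption:
$$(\ast)\qquad\text{for all }i\text{ and all }z,\text{ some point of }\Delta^\sharp\text{ has weight at most }\kappa_i.$$

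\textbf{Step 2.} The case where all sufficiently late costs are commensurable.

At a late stage, the values of the members of $w$ are commensurable. By the assumption on the rank, $w$ has exactly two members. The Euclidean algorithm shows that non-toric blow ups occur infinitely often. After each of them, $S_i^\sharp$ is normal with $s=1$, once it is prepared. Note that $\Delta^\sharp\ne\emptyset$ by $(\ast)$.

These normal positions, taken with all choices of $y$, satisfy the hypotheses of Proposition \ref{decrease}. So one of them is terminal.

If $\beta=0$, then $v(t^\alpha)\le\kappa_i$ by $(\ast)$, and Lemma \ref{mono} wins at cost less than $\kappa_i$. If $\beta>0$, then every point of $\Delta^\sharp$ has weight greater than $v(t^\alpha)$. So the cost $v(t^\alpha)$ of winning is again less than $\kappa_i$. Both contradict $(\diamondsuit)$.

\smallskip
\textbf{Step 3.} The case where incommensurable costs occur arbitrarily late.

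The exceptional equation of a blow up is, at each later stage, a unit times a monomial in divisors created no earlier. Therefore, for each $i$, every sufficiently late origin lies on at least two divisors created after stage $i$.

\begin{claim}
Let $\mathcal H$ be a finite set of pairs in $k[[u,z]]$ or in $k[[w]]$, which stays singular with constant $\tau(\mathcal H)$ along the sequence. Let $\ell$ lift a basis of $T(\mathcal H)$. At each blow up, replace $\ell$ by the lift $\ell/t+\mu t$ given by Lemma \ref{dir}. Then $\mu=0$ at all sufficiently late stages.
\end{claim}

We show by induction that $g\in(\ell)^d+(t_1)$, for every $(g,d)\in\mathcal H$ and every divisor $\{t_1=0\}$ through the origin which was created after we started. After a blow up this holds with $\ell/t$ in place of $\ell$, both for the new divisor $\{t=0\}$ and for the earlier ones.

If no earlier one passes through the origin, adding $\mu t$ does no harm. If $\{t_1=0\}$ is an earlier one, then $T(\mathcal H)$ lies in the span of $\ell/t$ and $t_1$. This forces $\mu=0$. The second alternative holds at all late stages, and the claim follows.

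\smallskip
Apply the claim to $\G^\sharp$. From some stage on, the transforms of $(z,x)$ stay adapted without any change. Write $f=\sum f_B(w)(z,x)^B$, and let $b_0$ be the factorial of the largest level. Let $\mathfrak c\subset k[[w]]$ be generated by the elements $f_B^{b_0/(b-|B|)}$ with $|B|<b$. This ideal is nonzero by $(\ast)$, and its Newton polyhedron is $b_0\Delta^\sharp$.

At the later stages, $\mathfrak c$ is an exceptional monomial times the weak transform $\mathfrak d$ of the initial ideal. The order $d$ of $\mathfrak d$ does not increase, so it is eventually constant.

Suppose that $d>0$. The invariant $\tau(\mathfrak d,d)$ is positive and eventually constant. Apply the claim to generators of $\mathfrak d$ at level $d$, starting with linear forms $\ell$ in $w$. They remain linear forms. They do not involve the exceptional coordinates created after the last nonzero $\mu$, and the older exceptional members of $w$ eventually disappear. So at a late stage $\ell_1$ is a multiple of the non-exceptional coordinate. This coordinate then persists, which is a contradiction.

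Hence $d=0$. At a late stage, $\Delta^\sharp$ has a single vertex $a$, supported on the exceptional members of $w$. Each of these was created by one of our point blow ups, so the corresponding entry of $a$ is positive by (P1). By $(\ast)$ we have $v(w^a)\le\kappa_i$. By Lemma \ref{mono} and $(\diamondsuit)$, the vertex $a$ must be solvable.

So $a$ is integral, and $v(w^a)\ge\Theta_i$, where $\Theta_i$ is the sum of the values of the exceptional members of $w$. If there are $m$ such members, the next blow up lowers $\Theta_i$ by $m-1$ times its cost. At all late stages $m\ge2$. Hence $\Theta_i\ge\kappa_i$. After we dissolve $a$, every point of $\Delta^\sharp$ has weight greater than $\kappa_i$. This contradicts $(\ast)$.
\end{proof}

\subsection{Termination}\label{termination}

\begin{proof}[Proof of Proposition \ref{core}]
We use induction on $e$. If $e=1$, all point blow ups have the same cost, so no position is stuck. Let $e\ge2$, and suppose that $S$ is stuck of rank at least $e-1$. Every position reached from $S$ has the same two properties. By Lemma \ref{toric}, the values of its coordinates are dependent.

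\smallskip
\textbf{Step 1.} In every such position $S'$ we have $v(u_i)\le\gamma(S')$ for all $i$.

Freeze $u_i$. The result has $e-1$ coordinates and rank at least $e-2$, so it is not stuck. Lemma \ref{freeze} gives a sequence for $S'$ of cost $v(u_i)$.

\smallskip
\textbf{Step 2.} The case $e=2$.

Point blow ups lead to a normal position, and from any normal position they form a round. By Step 1, the normal positions reached from $S$ satisfy the hypotheses of Proposition \ref{decrease}. One of them is terminal and can be won. This is a contradiction. From now on $s=e-1\ge2$.

\smallskip
\textbf{Step 3.} We can reach a normal position satisfying $(\star_0)$.

By Proposition \ref{spare} we may assume that $(z,t)$ is permissible in $S$. Let $S^-$ be the result of blowing it up, and put $M=t$. Choose a sequence of moves from $S^-$ of cost greater than $\gamma(S^-)-v(M)/e$. By Step 1, each coordinate at the end has value at most $v(M)/e$.

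We now make the same moves starting from $S$. At each stage the two positions have the same coordinates $u$, and their formal variables are related by $z=Mz^-$. A center $(z^--\psi(u),u_J)$ corresponds to $(z-M\psi(u),u_J)$. If $M$ is a unit times $u^\nu$, the polyhedra satisfy $\Delta=\Delta^-+\nu$. So all these centers are permissible.

At the end, $(\star_\theta)$ holds with $\theta_j=\nu_j-1$, and $v(u^\theta)\ge v(M)-\sum_jv(u_j)\ge0$. Lemma \ref{pair} leads to a position satisfying $(\star_0)$.

If all $e$ coordinates are exceptional, apply Lemma \ref{pair} to a nonzero relation among their values. A non-toric blow up must occur. So we may assume that exactly $s$ coordinates are exceptional. Prepare $\Delta$. Then apply Lemma \ref{pair} to the differences of the $t$-parts of its vertices. The result is normal and satisfies $(\star_0)$.

\smallskip
Let $\mathcal N$ be the family of all normal positions reached from $S$ which satisfy $(\star_0)$. It has properties (1) and (3) of Proposition \ref{decrease}. It remains to prove (2). For a member of $\mathcal N$, let $\delta$ be the minimum of $v(t^ay^i)$ on $\Delta$.

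\smallskip
\textbf{Step 4.} We have $\delta\ge v(t_1\cdots t_s\,y)$.

We first show that $\delta\ge v(y)$. Otherwise there is a point $(a,i)\in\Delta$ with $i<1$ and $v(t^a)/(1-i)<v(y)$. Freeze $y$. The polyhedron $\Delta^\sharp$ is prepared. Indeed, the initial forms of the $f\in\G$ at a solvable vertex $a'$ would not involve $y$, so $(a',0)$ would be a solvable vertex of $\Delta$. By Lemma \ref{toric}, the frozen position is won at cost less than $v(y)$. This contradicts Lemma \ref{freeze}.

Pair blow ups keep us in $\mathcal N$. They change neither $\delta-v(t_1\cdots t_s)$ nor $v(y)$. Since $s\ge2$, the Euclidean algorithm makes $v(t_1\cdots t_s)$ as small as we wish. Applying the inequality $\delta\ge v(y)$ to these positions gives the assertion.

\smallskip
\textbf{Step 5.} Construction of the round.

Use Lemma \ref{pair} to obtain condition (C). Take the sequence of Lemma \ref{toric}. It cannot win, so it ends with a non-toric blow up. Omit from it all the blow ups with $|J|=1$. This only translates the later polyhedra by nonnegative integral vectors, so the remaining centers are permissible. Proposition \ref{jump} gives a normal position with coordinates $(t',y')$ and vertex $(\alpha',\beta')$.

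A blow up of cost $c$ lowers the value of the monomials on $\Phi$ by $c$. It lowers the sum of the values of the coordinates by $(|J|-1)c\ge c$, where in the last step we leave out the translated coordinate. Hence
$$v(t'^{\alpha'})-v(t'_1\cdots t'_s)\ \ge\ \delta-v(t_1\cdots t_s\,y)\ \ge\ 0.$$
Apply Lemma \ref{pair} with $\theta=\alpha'-(1,\dots,1)$. It leads back to $\mathcal N$, and proves (2).

\smallskip
By Proposition \ref{decrease}, some member of $\mathcal N$ is terminal and can be won. This contradiction completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{main} and \ref{structure}]
Suppose that the given state is losing. Take an extremal state, and choose $u$ as in Proposition \ref{exhaust}. Let $r_0$ be the rational rank of $v$ on $k(u)$. Apply Proposition \ref{exhaust} to a product of $r_0$ polynomials with independent values. We reach an extremal state whose position has rank at least $r_0$. By Lemma \ref{alg}, this position cannot be won, and its prepared polyhedron is nonempty.

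Suppose that $v$ is Abhyankar. Abhyankar's inequality for the extension $\mathrm{Frac}(R/\q)/k(u)$ gives $r-r_0\le\dim R/\q-e$, so $r_0=e$. This contradicts Lemma \ref{toric}, and proves Theorem \ref{main}(a).

Suppose that $v$ is real. The position is stuck by Lemma \ref{cost}. Proposition \ref{core} gives $r_0\le e-2$. Together with Proposition \ref{exhaust}, this proves Theorem \ref{structure}.

Finally we count values in the ring of the first extremal state. The residue field is $k$, so the number of values taken on a finite dimensional subspace of $k[u]$ equals its dimension. The nonzero polynomials of degree at most $m$ thus take at least $m^e/e!$ values, all at most $\gamma m$.

Choose $r-r_0$ elements of the ring whose values are finite and rationally independent modulo $v(k(u)^*)$. Multiply the polynomials by monomials in these elements with exponents at most $m$. We obtain at least $m^{e+r-r_0}/e!\ge m^{r+2}/e!$ distinct values below $Cm$, for a constant $C$. By Lemma \ref{growth}, condition (b) fails. This proves Theorem \ref{main}(b).
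\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), apply Theorem \ref{main} to generators of the ideal, each at level 1. For (2), let $f$ be an equation of $X$, of order $b\ge2$. The pair $(f,b)$ is not singular at $\q$, and its transform under a permissible blow up is the strict transform. So Theorem \ref{main} lowers the multiplicity. By Lemma \ref{growth} we can repeat this until the multiplicity is 1.
\end{proof}

\section{Comparison with the case of dimension 3}

\subsection{What replaces the old argument}
In \cite{KM2} there are two coordinates besides $z$. The intersection of two exceptional divisors with $\{z=0\}$ is then the closed point, which is always permissible. Exceptional factors are removed as soon as possible. That case corresponds to $e=2$, which is Step 2 of \ref{termination}.

For $e\ge3$ these intersections need not be permissible. Our procedure therefore keeps an exceptional factor when it could remove it. Proposition \ref{spare} produces the factor, and Steps 4 and 5 of \ref{termination} show that it is never used up. Proposition \ref{jump} makes no use of a Weierstrass form, so all values of $\tau$ are treated together.

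\subsection{What remains}
Our centers depend on the valuation. We obtain neither a strategy against an arbitrary opponent nor a global algorithm. Apart from the Abhyankar ones, we do not treat valuations of higher rank or with nontrivial residue extension.

Among real valuations at $P$, the remaining ones are described by Theorem \ref{structure}. The first case is a threefold hypersurface, with $r=1$ and $N_v(\lambda)$ of order $\lambda^3$. Two coordinates can then be non-exceptional at the same time, and the interpolation in one variable of Proposition \ref{jump} is not enough.

\begin{thebibliography}{KM2}
\bibitem[BV]{BV} A. Benito and O. Villamayor, \emph{Monoidal transforms and invariants of singularities in positive characteristic}, Compos. Math. 149 (2013).
\bibitem[BrV]{BrV} A. Bravo and O. Villamayor, \emph{Singularities in positive characteristic, stratification and simplification of the singular locus}, Adv. Math. 224 (2010).
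\bibitem[CJS]{CJS} V. Cossart, U. Jannsen and S. Saito, \emph{Desingularization: invariants and strategy}, Lecture Notes in Math. 2270, Springer, 2020.
\bibitem[CP]{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra 529 (2019).
\bibitem[C]{C} S. D. Cutkosky, \emph{Local uniformization of Abhyankar valuations}, Michigan Math. J. 71 (2022).
\bibitem[CM]{CM} S. D. Cutkosky and H. Mourtada, \emph{Defect and local uniformization}, arXiv:1711.02726.
\bibitem[EV]{EV} S. Encinas and O. Villamayor, \emph{Rees algebras and resolution of singularities}, Proceedings of the XVIth Latin American Algebra Colloquium, 2007.
\bibitem[G]{G} J. Giraud, \emph{Contact maximal en caract\'eristique positive}, Ann. Sci. \'Ecole Norm. Sup. 8 (1975).
\bibitem[Ha]{Ha} H. Hauser, \emph{On the problem of resolution of singularities in positive characteristic}, Bull. Amer. Math. Soc. 47 (2010).
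\bibitem[HP]{HP} H. Hauser and S. Perlega, \emph{Cycles of singularities appearing in the resolution problem in positive characteristic}, J. Algebraic Geom. 28 (2019).
\bibitem[H1]{H1} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964).
\bibitem[H2]{H2} H. Hironaka, \emph{Characteristic polyhedra of singularities}, J. Math. Kyoto Univ. 7 (1967).
\bibitem[Hu]{Hu} Y. Hu, \emph{Introduction to universal equations and characteristic-free resolution}, arXiv:2608.10272.
\bibitem[KM1]{KM1} H. Kawanoue and K. Matsuki, \emph{Resolution of singularities of an idealistic filtration in dimension 3 after Benito--Villamayor}, Adv. Stud. Pure Math. 70 (2016).
\bibitem[KM2]{KM2} H. Kawanoue and K. Matsuki, \emph{A new strategy for resolution of singularities in the monomial case in positive characteristic}, Rev. Mat. Iberoam. 34 (2018).
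\bibitem[KK]{KK} H. Knaf and F.-V. Kuhlmann, \emph{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).
\bibitem[M]{M} T. T. Moh, \emph{On a stability theorem for local uniformization in characteristic $p$}, Publ. RIMS 23 (1987).
\bibitem[PS]{PS} A. Perry and S. Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.
\bibitem[Sh]{Sh} D. Shannon, \emph{Monoidal transforms of regular local rings}, Amer. J. Math. 95 (1973).
\bibitem[Sp]{Sp} M. Spivakovsky, \emph{A solution to Hironaka's polyhedra game}, in: Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983.
\bibitem[Te]{Te} M. Temkin, \emph{Inseparable local uniformization}, J. Algebra 373 (2013).
\bibitem[Ti]{Ti} C. Tian, \emph{Resolution of singularities in positive characteristic: Frobenius-Hasse towers and exceptional-history descent}, arXiv:2608.20066.
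\bibitem[Z]{Z} O. Zariski, \emph{Local uniformization on algebraic varieties}, Ann. of Math. 41 (1940).
\end{thebibliography}

\end{document}
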